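# Cloning in Elections: A Zero–One Law and the Complexity of Manipulability at Every Success Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elkind, Faliszewski and Slinko asked when cloning candidates can make a preferred candidate win with probability at least $q$. We complete their classification of this problem, for every rule they considered and every $q$. For a class of rules containing Borda and Copeland we prove a zero–one law: either cloning never succeeds, or it succeeds with probability arbitrarily close to 1. A linear program decides which case holds. Success with probability exactly 1 is NP-complete to decide for both rules, already with four voters. We also determine the worst-case number of clones that Maximin requires, up to lower-order terms in the exponent, and settle the open problem of budgeted cloning under Plurality.

## 1. Model, previous work and results

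An election has a set $A$ of $m$ candidates and $n$ voters with linear orders. Let $W(a,b)$ count the voters preferring $a$ to $b$. Candidate $a$ *beats* $b$ if $W(a,b)>n/2$, and *Pareto dominates* $b$ if $W(a,b)=n$. In the rules we analyse, all candidates of maximum score win. The score of $a$ is:

- **Borda:** $\sum_{b\ne a}W(a,b)$.
- **Maximin:** $\min_{b\ne a}W(a,b)$.
- **Copeland:** the number of pairwise wins plus half the number of ties.
- **$\ell$-Approval:** the number of voters ranking $a$ in the top $\ell$. Plurality is the case $\ell=1$.

We use the model of Elkind, Faliszewski and Slinko [EFS]. The preferred candidate $c$ is not a winner. A *cloning* is a vector $k$ of positive integers indexed by $A$. It replaces each $a$, in every vote, by $k_a$ consecutive clones. Each voter orders each set of clones independently and uniformly at random. We write $k(X)=\sum_{a\in X}k_a$.

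A cloning is *$q$-successful* if some clone of $c$ wins with probability at least $q$, and *$0^+$-successful* if this probability is positive. The election is *$q$-manipulable* if such a cloning exists.

The problem *$q$-Cloning* also imposes a budget. Under *unit costs*, a cloning costs $\sum_a(k_a-1)$. Under *general costs*, a table gives the cost of each additional clone of each candidate. Its entries are nonnegative binary integers or $\infty$, and its last column repeats indefinitely.

### Previous work

The paper [EFS] proved the entries attributed to it in the table below. It left open:

1. Borda and Maximin manipulability for $0<q<1$;
2. the complexity of Borda 1-manipulability;
3. Copeland manipulability with an even number of voters, where it gave only an integer program for $q=0^+$;
4. the complexity of Plurality $q$-Cloning for $0<q<1$.

Neveling and Rothe [NR] studied the cases $q=0^+$ and $q=1$ for multiwinner rules. We credit them with NP-hardness of Borda 1-manipulability for an unbounded number of voters. (This attribution is from memory, and no proof below depends on it.) We know of no later work on items 1, 3 or 4. A relevant probabilistic result of Hwang, Tsai and Chen [HTC] is discussed in Section 4.

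### Results

**Main Theorem.** For every fixed $q$, deciding $q$-manipulability has the following complexity. Bold entries are new.

| Rule | $q=0^+$ | $0<q<1$ | $q=1$ |
|---|---|---|---|
| Plurality, Plurality with Runoff, Veto | P [EFS] | P [EFS] | P [EFS] |
| Maximin | P [EFS] | **P** | P [EFS] |
| Borda | P [EFS] | **P** | NP-hard [NR]; **NP-complete, even for each fixed even $n\ge4$** |
| Copeland, $n$ odd | P [EFS] | P [EFS] | P [EFS] |
| Copeland, $n=2$ | **P** | **P** | **P** |
| Copeland, $n\ge4$ even | **P** | **P** | **NP-complete for each such $n$** |
| $\ell$-Approval, $\ell\ge2$ | NP-hard [EFS] | **NP-hard** | NP-hard [EFS] |

The polynomial-time algorithms allow $n$ to be part of the input. The Main Theorem follows from Theorems 1, 3 and 4 and Proposition 6. We also prove the following for fixed rational $q\in(0,1)$.

- Maximin can require $\exp((1+o(1))\,n^2\ln n)$ clones, and for fixed $m$ this many suffice (Theorem 4).
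- Plurality $q$-Cloning is in P for unit costs and NP-complete for general costs (Theorem 7).
- Borda $q$-Cloning is NP-hard for unit costs (Theorem 8). In [EFS] this was shown only for general costs.

The problems in the last two items are solvable in linear time when $q=0^+$ [EFS, Theorems 4.1 and 5.1].

We generate random orders by giving each clone an independent uniform point of $[0,1]^n$. Voter $i$ prefers the clone with the smaller $i$-th coordinate.

## 2. A zero–one law

A *pairwise scoring rule* gives $a$ the score $\sum_{b\ne a}\varphi(W(a,b))$, where $\varphi:\{0,\dots,n\}\to[0,1]$ satisfies $\varphi(n)=1$ and

$$\varphi(w)=1\ \Longrightarrow\ \varphi(n-w)=0. \tag{1}$$

This includes Borda, with $\varphi(w)=w/n$. It includes Copeland and each variant in which a tie is worth $\alpha\in[0,1)$. After normalization, it also includes every strictly increasing $\varphi$.

Define a matrix $\Phi$ by $\Phi(a,b)=\varphi(W(a,b))$ for $a\ne b$ and $\Phi(a,a)=1$. Call $c$ *$\Phi$-dominated* if some probability vector $\lambda$ on $A\setminus\{c\}$ satisfies

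$$\sum_a\lambda_a\Phi(a,b)\ge\Phi(c,b)\qquad\text{for all }b\in A. \tag{2}$$

**Theorem 1.** Consider any pairwise scoring rule. If $c$ is $\Phi$-dominated, no cloning is $0^+$-successful. Otherwise, for every $q<1$, some cloning has probability at least $q$ that all winners are clones of $c$.

*Proof.* Every clone of any candidate $a$ has score at most $(\Phi k)_a-1$.

Suppose (2) holds, and let $L$ be the support of $\lambda$. Taking $b=c$ shows that $\Phi(a,c)=1$ for every $a\in L$. By (1), $\Phi(c,a)=0$ for every $a\in L$. A clone of $a\in L$ has score at least $\sum_{b\notin L}\Phi(a,b)k_b$. The $\lambda$-average of these lower bounds is at least

$$\sum_{b\notin L}\Phi(c,b)k_b=(\Phi k)_c .$$

So some rival always outscores every clone of $c$.

Now suppose (2) has no solution. By the minimax theorem, there are a probability vector $x$ on $A$ and $\delta>0$ such that $(\Phi x)_c\ge(\Phi x)_a+\delta$ for all $a\ne c$. Put $k_b=\lfloor Nx_b\rfloor+1$ and let $N\to\infty$. Then

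$$(\Phi k)_c\ge(\Phi k)_a+\delta N-m\qquad(a\ne c).$$

It therefore suffices to show that, with probability tending to 1, some clone of $c$ scores at least $(\Phi k)_c-1-\delta k_c/2$.

If $x_c=0$, then $k_c=1$ and the score is exactly $(\Phi k)_c-1$. Otherwise $k_c\to\infty$. Fix $\eta\in(0,1)$ with $(1-\eta)^n>1-\delta/2$. With probability tending to 1, some clone of $c$ lies in $[0,\eta]^n$ and at least $(1-\delta/2)k_c$ clones of $c$ lie in $(\eta,1]^n$. The first clone is unanimously preferred to all of the latter, so it has the required score. ∎

**Corollary 2.** For Borda and Copeland, and for $q=0^+$ or $0<q<1$, $q$-manipulability does not depend on $q$ and is decidable in polynomial time. Explicitly:

(a) Under Borda, it holds if and only if $c$ is not Pareto dominated. Cloning $c$ alone then suffices.

(b) Under Copeland, let $Z$ consist of the candidates that beat $c$ and everyone whom $c$ beats. Manipulability fails if and only if some probability vector $\lambda$ on $Z$ satisfies
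$$\sum_{z\in Z}\lambda_z\operatorname{sgn}\bigl(W(z,y)-W(y,z)\bigr)\ge0\quad\text{for every }y\text{ tied with }c.$$

*Proof.* System (2) is a linear program.

(a) If $a$ Pareto dominates $c$, the point mass at $a$ solves (2). Otherwise, the point mass at $c$ can serve as $x$ in the proof above.

(b) The constraints of (2) with $\Phi(c,b)=1$ say exactly that $\lambda$ is supported on $Z$. Those with $\Phi(c,b)=0$ are vacuous. The rest are the displayed inequalities. ∎

For odd $n$, part (b) is the uncovered-set criterion of [EFS, Theorem 5.9]. Part (a) shows that random orders of many Borda clones behave like the manipulator's best case. The discussion after Proposition 5.3 of [EFS] suggested the opposite.

## 3. Success with certainty

**Theorem 3.** For Borda and Copeland, 1-manipulability is in NP, and it is NP-complete for every fixed even $n\ge4$. For Copeland it is in P when $n$ is odd or $n=2$.

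The Copeland case with odd $n$ is [EFS, Theorem 5.9]. We prove the remaining statements.

### 3.1 An exact criterion

Put $M(a,b)=W(a,b)-W(b,a)$ and $M(a,a)=0$. Define

$$(\psi,\theta)=(M/2,\ n/2)\ \text{ for Borda},\qquad(\psi,\theta)=(\operatorname{sgn}M,\ 1)\ \text{ for Copeland}.$$

The scores $\sum_b\psi(a,b)$ give the same winners as the original scores. A clone of $a$ then has score $(\psi k)_a$ plus an *internal score*, which depends only on how the clones of $a$ are ordered.

The internal scores of the clones of $a$ sum to zero. So the largest lies in $[0,\theta(k_a-1)]$. The upper end is attained when all voters use the same order. For even $n$, the lower end is attained when half use one order and half its reverse. Orders of different clone sets can be chosen independently. Hence, for even $n$, a cloning is 1-successful if and only if

$$(\psi k)_a+\theta(k_a-1)\le(\psi k)_c\qquad\text{for all }a\ne c. \tag{3}$$

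For Borda with odd $n\ge3$, the minimum over orders of the largest internal score is $0$ for odd $k_c$ and $1/2$ for even $k_c$. The lower bound follows from averaging and integrality, and [EFS, Appendix A] gives orders attaining it. Since actual Borda scores differ by integers, the criterion for both parities of $k_c$ is (3) with $1/2$ added on the right. For $n=1$, no cloning succeeds.

Integer linear feasibility is in NP [P], so both problems are in NP.

### 3.2 Copeland with two voters

With two voters, "beats" is transitive. Let $D(a)$ be the set of candidates that $a$ beats. We claim that the election is 1-manipulable if and only if no $a$ has $D(a)\supsetneq D(c)$.

If such an $a$ exists, choose one with $D(a)$ inclusion-maximal. By transitivity, nobody beats $a$. Thus $(\psi k)_a=k(D(a))>k(D(c))\ge(\psi k)_c$, which violates (3).

If no such $a$ exists, nobody beats $c$. Put $k_a=m$ on $D(c)$ and $k_a=1$ elsewhere, so that $(\psi k)_c=m|D(c)|$. For $a\in D(c)$, inequality (3) follows from $D(a)\cup\{a\}\subseteq D(c)$. For any other $a$, either $D(a)=D(c)$ or $D(a)$ omits a member of $D(c)$. In both cases $k(D(a))\le m|D(c)|$, and (3) holds.

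### 3.3 Hardness

A *block* $X\Rightarrow Y$ is the set of all arcs from $X$ to a disjoint set $Y$. Consider blocks $X_i\Rightarrow Y_i$, for $1\le i\le j$, that share no candidates, and let $Z$ contain the remaining candidates. Order each set arbitrarily, and let a bar denote reversal. The two votes

$$X_1Y_1\cdots X_jY_j\,Z\qquad\text{and}\qquad\bar Z\,\bar X_j\bar Y_j\cdots\bar X_1\bar Y_1 \tag{4}$$

give margin 2 to every arc of the blocks and tie all other pairs. This standard device extends McGarvey's construction [M]. See [B+] for its use in hardness proofs with few voters.

We reduce from Vertex Cover. Let the graph be $(V,E)$, with $E\ne\emptyset$, and let the size bound be $s\le|V|$. Add a formal edge $*$ containing every vertex, and put $E^*=E\cup\{*\}$. The candidates are:

- $c,f,g,h,u$;
- $x_v$ for each $v\in V$;
- $t_{ev},y_{ev},h_{ev}$ whenever $v\in e\in E^*$;
- for each $e\in E^*$, a candidate $p_e$ and a set $Q_e$, where $|Q_e|=3$ for $e\in E$ and $|Q_*|=|V|+s$.

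Write $X=\{x_v:v\in V\}$, $T_v=\{t_{ev}:e\ni v\}$ and $Y_e=\{y_{ev}:v\in e\}$. Let $H$ consist of $h$ and all the $h_{ev}$. Form a digraph from two families of blocks:

$$\begin{aligned}
\text{I:}&\quad x_v\Rightarrow T_v,\qquad Y_e\Rightarrow p_e,\qquad Q_*\Rightarrow u,\qquad g\Rightarrow H;\\
\text{II:}&\quad \{t_{ev},h_{ev}\}\Rightarrow y_{ev},\qquad p_e\Rightarrow Q_e,\qquad\{u,h\}\Rightarrow X.
\end{aligned}$$

Within each family the blocks share no candidates. On $A\setminus\{f\}$, take the two votes (4) for each family, and add $(n-4)/2$ pairs of mutually reversed votes. Since $g$ is in no block of family II, we can put it last in the first vote for that family. Call this vote *special*.

Insert $f$ immediately above $g$ in the special vote. For Borda, put $f$ last in every other vote. For Copeland, put $f$ last in $n/2$ of the other votes and first in the remaining $n/2-1$. Under both rules,

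$$\psi(g,f)=\theta-1,\qquad\psi(a,f)=\theta\quad(a\ne f,g).$$

Among the other candidates, $\psi=1$ along arcs and $\psi=0$ on non-adjacent pairs. In particular, $(\psi k)_c=\theta k_f$.

Inequality (3) always holds for $f$, since $(\psi k)_f\le0$. For $g$ it reads $k(H)+\theta(k_g-1)\le k_f$. For every $a\notin\{c,f,g\}$ it reads

$$k(\mathrm{Out}(a))+\theta(k_a-1)\le k(\mathrm{In}(a)), \tag{5}$$

where Out and In denote neighbourhoods in the digraph. Before cloning, each $p_e$ with $e\in E$ outscores $c$ by $3-2=1$, so $c$ is not a winner.

**A 1-successful cloning gives a cover.** At $t_{ev}$, inequality (5) gives $k_{y_{ev}}\le k_{x_v}$. At $p_*$ and $u$ it then gives

$$k(Q_*)+\theta(k_{p_*}-1)\le k(Y_*)\le k(X),\qquad k(X)+\theta(k_u-1)\le k(Q_*).$$

Hence $k_{p_*}=k_u=1$ and $k(X)=k(Q_*)$. At $w\in Q_*$, inequality (5) reads $k_u+\theta(k_w-1)\le k_{p_*}$, which forces $k_w=1$. Thus $k(X)=|V|+s$, and the set $C=\{v:k_{x_v}\ge2\}$ has at most $s$ elements.

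For an edge $e=\{v,v'\}\in E$, inequality (5) at $p_e$ gives

$$3\le k(Q_e)\le k(Y_e)\le k_{x_v}+k_{x_{v'}}.$$

So $C$ is a vertex cover.

**A cover gives a 1-successful cloning.** Take a cover $C$ of size exactly $s$. Put $k_{x_v}=k_{y_{ev}}=2$ for $v\in C$. Give multiplicity 1 to all other candidates outside $H\cup\{g,f\}$. Then (5) holds at every $t_{ev}$, every $p_e$, every member of every $Q_e$, and $u$. None of these inequalities involves $H$, $g$ or $f$.

Each $x_v$ and each $y_{ev}$ has an in-neighbour in $H$ and no out-neighbour in $H$. A large common multiplicity on $H$ therefore satisfies their inequalities. Next, a large $k_g$ satisfies the inequalities at the members of $H$. Finally, a large $k_f$ satisfies the inequality at $g$. This proves Theorem 3. ∎

## 4. Maximin

If $c$ is Pareto dominated, no cloning succeeds under Maximin [EFS, Theorem 4.7]. This covers $n=1$, so let $r=n-1\ge1$.

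**Theorem 4.** Let $0<q<1$.

(a) If $c$ is not Pareto dominated, it is $q$-successful to give every rival $k$ clones, for any $k\ge1+\bigl(4m/(1-q)\bigr)^r\,r^{r^2}$.

(b) Consider the election with two candidates in which exactly one voter prefers $c$. For all sufficiently large $n$, every $q$-successful cloning uses more than $r^{r^2-6r}$ clones.

Say that one clone *crushes* another if at least $n-1$ voters prefer it. Let $P(n,k)$ be the probability that each of $k$ randomly ordered clones is crushed by another one. The authors of [EFS] asked whether $P(n,k)\to1$ as $k\to\infty$, and judged this unlikely on the basis of experiments with $k\le50$.

The uncrushed clones form what the database literature calls the $(n-1)$-dominant skyline. Hwang, Tsai and Chen [HTC, Theorem 1] show that its expected size tends to zero, a fact they trace to Baryshnikov and Orlova. They also locate a threshold for this expectation. So the qualitative answer "yes" follows from their work once the connection is made. We use their first-moment approach to get an explicit bound. Part (b) needs more than an expectation: an uncrushed clone must exist with high probability for *every* $k$ below the threshold.

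**Lemma 5.**

(i) For $k\ge2$, we have $1-P(n,k)\le4r^r(k-1)^{-1/r}$.

(ii) As $n\to\infty$, we have $P(n,k)=O(1/n)$ uniformly for $1\le k\le r^{r^2-6r}$.

*Proof.* For $x\in(0,\infty)^n$ put $z_i=\prod_{j\ne i}x_j$. If $x$ lies in the unit cube, a uniform point crushes it with probability between $\max_iz_i$ and $\sum_iz_i$.

In logarithmic coordinates, the map $x\mapsto z$ is linear with determinant $\pm r$. Its inverse is $x_i=(\prod_jz_j)^{1/r}/z_i$, and $dx=r^{-1}\prod_iz_i^{1/r-1}\,dz$. Therefore

$$\operatorname{vol}\{x\in(0,\infty)^n:\ s\le z_i\le t\text{ for all }i\}=r^r\bigl(t^{1/r}-s^{1/r}\bigr)^n. \tag{6}$$

(i) By (6) with $s=0$, the expected number of uncrushed clones is at most

$$k\int_{(0,\infty)^n}e^{-(k-1)\max_iz_i}\,dx=k\,r^r\,\Gamma(2+1/r)\,(k-1)^{-1-1/r}.$$

Now use $\Gamma(2+1/r)\le2$ and $k\le2(k-1)$.

(ii) Let $\Omega\subseteq[0,1]^n$ have volume $v>0$. Let $\beta$ be the probability that a uniform point of the cube crushes an independent uniform point of $\Omega$. Let $N$ count the clones in $\Omega$, and let $N'$ count the crushed clones among them. Then $N$ is binomial with mean $kv$, and $\mathbb EN'\le k^2v\beta$.

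If all clones are crushed, then $N\le kv/2$ or $N'\ge kv/2$. The inequalities of Chebyshev and Markov give

$$P(n,k)\le\frac4{kv}+2k\beta. \tag{7}$$

We distinguish three ranges.

*Range $k\le n$.* A fixed clone is crushed with probability at most $kn2^{-r}\le n^22^{-r}$.

*Range $n<k\le e^{3n}$.* Take $\Omega=[0,\delta]^n$ with $\delta=(n/k)^{1/n}\ge e^{-3}$. Then $kv=n$ and $k\beta\le kn(\delta/2)^r\le e^3n^22^{-r}$. Apply (7).

*Range $e^{3n}<k\le r^{r^2-6r}$.* Put $t=1/(n^2k)$ and

$$\Omega=\{x:\ t^{1+1/r}\le z_i\le t\text{ for all }i\}.$$

The formula for the inverse map shows that $\Omega\subseteq[0,1]^n$. Also $k\beta\le knt=1/n$. With $y=t^{1/r^2}$, equation (6) gives

$$kv=n^{-2}(ry)^r(1-y)^n.$$

For large $n$, the bounds on $k$ imply $r^{-1+5/r}\le y\le e^{-3/r}\le1-2/r$. The function $(ry)^r(1-y)^n$ is log-concave, so its minimum on $[r^{-1+5/r},\,1-2/r]$ is at an endpoint. The endpoint values are asymptotic to $r^5/e$ and $2^{r+1}/(e^2r)$. Thus $kv\ge n$ for large $n$, and (7) gives $P(n,k)\le6/n$. ∎

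*Proof of Theorem 4.* (a) The score of $c$ remains at least 1, and a crushed clone has score at most 1. By Lemma 5(i) and a union bound, all clones of all rivals are crushed with probability at least $q$.

(b) Every clone of $c$ has score at most 1. For $n\ge3$, an uncrushed clone of the rival $a$ has score at least 2. So the success probability is at most $P(n,k_a)$, and Lemma 5(ii) applies. ∎

## 5. Approval rules

The following reduction adapts the technique of [EFS, Theorems 5.7 and 5.8] so that one construction covers all $q$.

**Proposition 6.** For every fixed $\ell\ge2$ and every $q\in\{0^+\}\cup(0,1]$, deciding $q$-manipulability under $\ell$-Approval is NP-hard.

*Proof.* Take a Vertex Cover instance $(V,E,s)$ with $E\ne\emptyset$. Add isolated vertices until $|V|\ge2s+2$, and put $T=|V|+(2s+2)|E|-s$.

The candidates are $c$, the vertices, the edges, and dummies. Every unspecified top-$\ell$ position is filled by a fresh dummy. A *supporting vote* of $a$ ranks $a$ first and $c$ in position $\ell$. We create:

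- one supporting vote for each vertex, and $2s+2$ for each edge;
- $s+1$ votes beginning $v\succ e$, whenever $v\in e$;
- further votes with only the first place specified, until each vertex has $T$ first places and each edge has $T-s-1$.

Then $c$ scores $T+s$, each vertex scores $T$, and each edge scores $T+s+1$.

Given a cover of size at most $s$, replace each of its vertices by $\ell$ clones. For all orders, $c$ scores at least $T$ and everyone else at most $T$. This cloning is 1-successful.

Conversely, suppose a clone of $c$ wins for some cloning and some orders. It gets points only from supporting votes of uncloned candidates. Its score is positive, so some vertex or edge is uncloned, and that candidate scores at least $T-s-1$. The winner has therefore lost at most $2s+1$ of the points of $c$. Hence no edge is cloned, and at most $2s+1$ vertices are.

Some vertex is then uncloned and scores $T$, so in fact at most $s$ vertices are cloned. They form a cover, since an edge with no cloned endpoint would still score $T+s+1$. ∎

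## 6. Cloning on a budget

**Theorem 7.** For every fixed rational $q\in(0,1)$, Plurality $q$-Cloning is in P for unit costs and NP-complete for general costs.

*Proof.* Let $s_a$ be the score of $a$, and put $t=s_c$. If $t=0$, no cloning succeeds, so assume $t\ge1$. Cloning $c$ never helps.

The success probability is $\prod_{a\ne c}F(s_a,k_a)$. Here $F(s,k)$ is the probability that no bin gets more than $t$ balls when $s$ balls are thrown uniformly into $k$ bins. We have

$$F(s,k)=k^{-s}\sum_{j=0}^s\binom kjU(s,j),\qquad U(s,j)=\sum_{i=1}^{\min(s,t)}\binom siU(s-i,j-1),$$

with $U(0,0)=1$ and $U(s,0)=0$ for $s>0$. So $F$ is computable exactly in time polynomial in $s$ and $\log k$. A union bound over collisions gives $F(s,k)\ge1-s^2/k$.

**Unit costs.** Giving every rival $k_0=\lceil mn^2/(1-q)\rceil$ clones is $q$-successful. So we accept if the budget $B$ is at least $mk_0$. Otherwise $B$ is polynomially bounded. We then maximize the product by dynamic programming over the rivals and the amount spent.

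**Membership in NP.** Let the cost table have $\tau$ columns. Take an affordable $q$-successful cloning, with $k_a=1$ whenever $s_a\le t$. If some rivals have $k_a>\tau+B$, their eventual marginal cost is zero and their factors are less than 1. The product of the other factors then exceeds $q$. It has polynomial bit length, so it exceeds $q$ by at least $2^{-\mathrm{poly}}$. Since $F(s,k)\ge1-s^2/k$, the large multiplicities can be replaced by numbers of polynomial bit length.

**Hardness.** Write $q=u/w$ with integers $0<u<w$, and put $\rho(j)=1-1/j$. We give $c$ one first place and every rival two. The success probability is then $\prod_{a\ne c}\rho(k_a)$.

We reduce from Exact Cover by 3-Sets, with $3K$ elements and sets $S_1,\dots,S_M$. Assume that every element lies in some set, and number the elements of each set $0,1,2$. Put $R=M+K$, which we may assume is large by repeating sets. Let $I=\{uR^6+1,\dots,wR^6\}$. Telescoping gives

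$$\prod_{j\in I}\rho(j)=q,\qquad\rho(j)=\rho(3j)\,\rho(3j-1)\,\rho(3j-2). \tag{8}$$

*Step 1: independent factors.* We find $j_1,\dots,j_R\in I$ such that the $3R$ numbers $\rho(3j_i-d)$, for $d\in\{0,1,2\}$, are multiplicatively independent.

At stage $i$, call a prime *used* if it divides $3j_h-d$ for some $h<i$ and $0\le d\le3$. There are $O(R\log R)$ used primes. Hence there are distinct unused primes $\pi_0,\pi_1,\pi_2\in[5,R^2]$. Since $|I|\ge R^6$, the Chinese remainder theorem gives $j_i\in I$ with $\pi_d\mid3j_i-d$ for $d=0,1,2$. This takes polynomial time.

Suppose there were a nontrivial multiplicative relation. Take the largest $i$ whose exponents $e_0,e_1,e_2$ are not all zero, and write $j=j_i$. Its contribution to the relation is

$$(3j)^{-e_0}(3j-1)^{e_0-e_1}(3j-2)^{e_1-e_2}(3j-3)^{e_2}.$$

Among these four bases, $\pi_d$ divides only $3j-d$, and it divides no base from an earlier stage. So $e_0=e_1=e_2=0$, a contradiction. In particular, the $j_i$ are distinct.

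*Step 2: an exact product problem.* Create rivals with the following *menus* of multiplicities:

- for each set $S_i$, a rival with menu $\{j_i,j_{M+1},\dots,j_R\}$;
- for each element $g$, a rival with menu $\{3j_i-d:\ g\text{ is element }d\text{ of }S_i\}$;
- for each $j\in I\setminus\{j_1,\dots,j_R\}$, a rival with menu $\{j\}$.

Regard a set rival that chooses $j_i$ as using all three factors $\rho(3j_i-d)$. By (8) and independence, a choice from the menus has product exactly $q$ if and only if the set and element rivals together use each of the $3R$ factors exactly once.

In that case, for each $i\le M$, either all three elements of $S_i$ choose from triple $i$ or none does. The sets of the first kind form an exact cover. Conversely, given an exact cover, let its $K$ sets choose $j_{M+1},\dots,j_R$, one each. Let every other $S_i$ choose $j_i$, and let each element choose according to the set covering it. This gives product exactly $q$.

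*Step 3: forcing equality by costs.* We use the standard device of rounded logarithms. Let $L$ be the number of rivals, let $J=3wR^6$, and put $D=(2L+3)wJ^L$. In polynomial time, compute integers $\gamma(2),\dots,\gamma(J)$ and $B$ with

$$|\gamma(j)-D(1+\ln\rho(j))|\le1,\qquad L\le B-D(L+\ln q)\le L+2.$$

The $\gamma(j)$ are positive. They are increasing because $\ln\rho(j+1)-\ln\rho(j)\ge J^{-2}$ for $j<J$.

For each rival and each $k\ge2$, let the total cost of $k$ clones be $\gamma(j)$, where $j$ is the least menu value with $j\ge k$. If there is no such value, the cost is infinite. Cloning $c$ also has infinite cost. This defines a cost table of polynomial size.

A successful cloning has $k_a\ge2$ for every rival. Rounding $k_a$ up to a menu value is free and can only help, so we consider only menu choices. A choice with product $P$ has cost within $L$ of $D(L+\ln P)$. If $P=q$, its cost is at most $B$. If $P>q$, then

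$$\ln P-\ln q\ge P-q\ge\frac1{wJ^L},$$

so its cost is at least $D(L+\ln q)+L+3>B$. Thus an affordable $q$-successful cloning exists if and only if an exact cover exists. ∎

**Theorem 8.** For every fixed $q\in(0,1)$, Borda $q$-Cloning with unit costs is NP-hard.

*Proof.* Take a Vertex Cover instance $(V,E,s)$ with $E\ne\emptyset$, and use budget $s$. Let $E_v$ be the set of edges at $v$. Put $b=|V|+2$ and $N=(s+1)^3b\lceil1/q\rceil$.

The candidate set is $\{c\}\cup V\cup E\cup D\cup F$, where $|D|=3$ and $|F|=|E|+b$. For each of the $b$ blocks

$$v\Rightarrow E_v\quad(v\in V),\qquad E\Rightarrow D,\qquad E\cup\{c\}\Rightarrow F,$$

take $N$ copies of the two votes (4). Then $n=2Nb$ and, in the notation of Section 3.1, $\theta=Nb$. For a vertex $v$ and an edge $e=\{v,v'\}$,

$$(\psi k)_c=Nk(F),\qquad(\psi k)_v=Nk(E_v),\qquad(\psi k)_e=N\bigl(k(F)+k(D)-k_v-k_{v'}\bigr).$$

Also $(\psi k)_a\le0$ for $a\in D\cup F$. Before cloning, every edge outscores $c$.

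If a cover of size at most $s$ exists, give each of its vertices multiplicity 2. This satisfies (3), so it is 1-successful.

Otherwise, every affordable cloning leaves some edge $e$ with both endpoints uncloned. Some clone of $e$ then scores at least $(\psi k)_c+N$. A winning clone of $c$ therefore needs internal score at least $N$.

The internal score of a given clone of $c$ is a sum of $n$ independent mean-zero terms, each of absolute value at most $s/2$. There are at most $s+1$ such clones. By Chebyshev's inequality and a union bound, the success probability is at most

$$(s+1)\frac{ns^2}{4N^2}=\frac{(s+1)s^2b}{2N}<q. \qquad∎$$

## 7. What remains open

We have not determined the complexity of Borda 1-manipulability for a fixed odd number of voters $n\ge3$. For $0<q<1$, we also leave open the budgeted problem under Maximin and Plurality with Runoff.
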